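\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}

\title{First exit times from $C^1$ open sets for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the mean exit time of a L\'evy process $X$ from a bounded $C^1$ open set $D\subset\R^d$. If the normal to $\partial D$ is square Dini continuous, then
$\E^x\tau_D$ is comparable with $\exp\big(-\int_0^1\P^x(X_t\notin D)\,t^{-1}dt\big)$.
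This holds for every isotropic L\'evy process that is not compound Poisson, and for large classes of non-symmetric processes. The formula gives the exact boundary decay in sets where the Hopf lemma fails, and is a non-local counterpart of Warschawski's theorem. For convex sets we show that a square Dini condition is also necessary. As an application we obtain explicit Dirichlet heat kernel estimates for the fractional Laplacian.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The mean exit time $\E^x\tau_D$ solves the Dirichlet problem in $D$ with right-hand side $1$. It therefore dominates all solutions with a bounded right-hand side, and its decay at $\partial D$ determines their optimal boundary regularity. On the line Grzywny \cite{G19} proved that $\E^x\tau_{(a,b)}\approx V(b-x)\hat V(x-a)$ for centred processes with lower scaling of order greater than one. Here $V$ and $\hat V$ are the renewal functions of the ladder height processes, and $\approx$ denotes equality up to a factor bounded away from $0$ and $\infty$. The sharp estimates known for jump processes in smooth sets of higher dimension say that $\E^x\tau_D$ decays at the rate of the tangent half-space. They require at least Dini continuity of the normal, and they are false in general $C^1$ sets. Our aim is to find the true rate beyond this threshold.

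Let $X$ be a L\'evy process in $\R^d$, $d\ge2$, with $\E e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$ and
$$\psi(\xi)=\xi\cdot Q\xi-ib_1\cdot\xi+\int_{\R^d}\big(1-e^{i\xi\cdot y}+i\xi\cdot y\1_{|y|<1}\big)\nu(dy).$$
For an open set $U$ put $\tau_U=\inf\{t\ge0:X_t\notin U\}$. Let $D$ be a bounded $C^1$ open set with inner unit normal $n(\cdot)$. For $x\in D$ let $\bar x$ be a nearest point of $\partial D$ and $\delta(x)=|x-\bar x|$. Define
$$\omega_x(r)=\sup\{|n(y)-n(\bar x)|:\ y\in\partial D,\ |y-\bar x|\le r\},$$
$$\Sigma(x)=\int_0^1\P^x(X_t\notin D)\frac{dt}{t},\qquad \Omega(x)=\int_{\delta(x)\wedge1}^1\omega_x(r)^2\frac{dr}{r}.$$
In Theorem \ref{thm:main} we prove that
\begin{equation}\label{eq:main}
C^{-1}e^{-\Sigma(x)-C\Omega(x)}\le \E^x\tau_D\le Ce^{-\Sigma(x)},\qquad x\in D.
\end{equation}
We call $D$ \emph{square Dini} if the modulus of continuity $\omega$ of its normal satisfies $\int_0^1\omega(r)^2r^{-1}dr<\infty$. Then $\Omega$ is bounded, and
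\begin{equation}\label{eq:formula}
\E^x\tau_D\approx\exp\Big(-\int_0^1\P^x(X_t\notin D)\frac{dt}{t}\Big),\qquad x\in D.
\end{equation}
The right-hand side involves only the marginal laws of the free process. If $D$ is replaced by an interval, it splits into two one-sided factors, which play the roles of $V$ and $\hat V$.

The result applies to each of the following classes (Proposition \ref{prop:classes}).
\begin{itemize}
\item[(a)] All isotropic L\'evy processes that are not compound Poisson. We assume neither scaling nor unimodality.
\item[(b)] All processes with $\E X_1=0$ such that, for some $\theta>0$ and $\alpha>1$,
\begin{equation}\label{eq:W}
\Re\psi(\xi)\ge\theta\,(|\xi|/|\zeta|)^{\alpha}\Re\psi(\zeta)>0,\qquad |\xi|\ge|\zeta|>0.
\end{equation}
This is the $d$-dimensional form of the assumption in \cite{G19}. The L\'evy measure may be non-symmetric and singular.
\item[(c)] All processes with $Q=0$, $\nu(dy)\approx|y|^{-d-\alpha}dy$ and $|b_r|\le Cr^{1-\alpha}$, where $0<\alpha<2$ and $b_r$ is defined below.
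\end{itemize}
The term $\Omega$ cannot be removed. For convex $D$ and symmetric processes in these classes satisfying \eqref{eq:W} with some $\alpha>0$, we show that \eqref{eq:formula} holds \emph{if and only if} $\Omega$ is bounded (Theorem \ref{thm:convex}). In square Dini sets we also obtain an exact criterion for the half-space rate (Corollary \ref{cor:half}) and explicit heat kernel estimates for the fractional Laplacian (Corollary \ref{cor:stable}).

Our starting point is a version of Spitzer's identity \cite{Sp} for an arbitrary open set, with a non-negative remainder (Proposition \ref{prop:id}). Baxter \cite{Ba} showed that Spitzer's identity is algebraic in nature: it rests on the fact that a half-line and its complement are closed under addition. Our remainder measures the failure of this property. Its sign gives the upper bound in \eqref{eq:main}, which is the easy half. The substance of the paper is that the remainder is \emph{quadratic} in the slope of the boundary (Theorem \ref{thm:lip}). Planar Brownian motion in a wedge of angle $\vartheta$ illustrates this. The true survival exponent is $\pi/(2\vartheta)$, the Spitzer integral gives $1-\vartheta/(2\pi)$, and the difference is $(\pi-\vartheta)^2/(2\pi\vartheta)$.

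For planar Brownian motion the two halves of \eqref{eq:main} correspond to the distortion theorems of Ahlfors \cite{Ah} and Warschawski \cite{Wa}. For elliptic differential operators in higher dimensions, asymptotic formulas with a quadratic error are due to Kozlov and Maz'ya \cite{KM}. For jump processes, the half-space rate was obtained in \cite{BGR15} for unimodal processes in $C^{1,1}$ sets, under a Harnack-type condition on $V'$. Non-symmetric stable operators were treated in \cite{DRSV}. Recently Grube and Ros-Oton \cite{GR} proved optimal regularity and the Hopf lemma for general symmetric operators of order $2s$ under a Dini-type condition. That a Dini condition is the threshold for the half-space rate can be seen from the tests for minimal thinness in \cite{KSV}. As far as we know, the rate beyond this threshold has not been determined before, even for the fractional Laplacian. We do not treat singular L\'evy measures of order $\alpha\le1$ unless they are isotropic, and we prove necessity only for convex sets.

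We write $B_r=B(0,r)$, $\P=\P^0$, and
$$h(r)=\frac{\operatorname{tr}Q}{r^2}+\int\Big(1\wedge\frac{|y|^2}{r^2}\Big)\nu(dy),\qquad b_r=b_1+\int y\,(\1_{|y|<r}-\1_{|y|<1})\,\nu(dy).$$
Clearly $h(r)\le h(\lambda r)\le\lambda^{-2}h(r)$ for $0<\lambda\le1$. If $h$ is unbounded, it is a decreasing bijection of $(0,\infty)$, and we put $h(0)=\infty$. By Pruitt's estimates \cite{Pr}, with constants depending only on $d$,
\begin{equation}\label{eq:Pruitt}
\E\tau_{B_r}\approx\big(h(r)+|b_r|/r\big)^{-1},\qquad \P(|X_t|\ge r)\le Ct\big(h(r)+|b_r|/r\big).
\end{equation}
Also $\sup_{|\xi|\le1/r}\Re\psi(\xi)\approx h(r)$ by \cite[Lemma 4]{G14}. Hence \eqref{eq:W} implies
\begin{equation}\label{eq:Wh}
\Re\psi(\xi)\approx h(1/|\xi|),\qquad h(r/\lambda)\ge c\lambda^{\alpha}h(r),\quad\lambda\ge1.
\end{equation}

In an orthonormal coordinate system we write $y=(y',y_d)$ and $n=(0,\dots,0,1)$. An \emph{$L$-height} is a function $g(y)=y_d-\phi(y')$, where $\phi(0)=0$ and $\phi$ has Lipschitz constant at most $L$. For $\delta>0$, let $\U(L,\delta)$ be the family of sets $\{g>-\delta\}$, where $g$ is an $L$-height.

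We call $X$ \emph{admissible} if $h$ is unbounded and there are $M\ge2$ and $0<\gamma\le1/4$ such that the following hold for all $r,t,\eta>0$, in every orthonormal coordinate system.
\begin{itemize}
\item[(A1)] $|b_r|\le Mrh(r)$.
\item[(A2)] $\P\big(X_\sigma\cdot n\ge|X_\sigma|/M\big)\ge1/M$, where $\sigma=\tau_{B_r}$.
\item[(A3)] For every $\frac12$-height $g$,
$$\E\Big[\big(th(|X_t|)\big)^{\gamma}+\big(th(|X_t|)\big)^{-\gamma};\ |g(X_t)|\le\eta|X_t|\Big]\le M\eta.$$
\end{itemize}
Thus the drift does not dominate, the process can leave a ball in every direction, and $X_t$ is unlikely to be close to a given graph. These are the only properties needed for \eqref{eq:main}.

Constants $c,C$ are positive and may vary between occurrences, while numbered constants are fixed. Up to and including Theorem \ref{thm:lip} they depend only on $d$, $M$ and $\gamma$. Later they may depend on $X$ and $D$.

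\section{Fluctuation theory}

Let $\e_q$ be an independent exponential time of rate $q$, and let $Z_q$ be an independent random variable with the law of $X_{\e_q}$ under $\P$. For an open set $U$ put
$$u_U(q,y)=\P^y(\tau_U>\e_q),\qquad u_U(q)=u_U(q,0).$$
Note that $u_U(q,\cdot)=0$ outside $U$. If $U_1\subset U_2$, then the strong Markov property gives
\begin{equation}\label{eq:diff}
u_{U_2}(q)-u_{U_1}(q)=\E\big[e^{-q\tau_{U_1}}u_{U_2}(q,X_{\tau_{U_1}})\big].
\end{equation}

Let $0\in U$. Write $u=u_U(q,\cdot)$, $\tau=\tau_U$ and $U_z=U-z$, and define
$$\Phi(z)=\E\big[e^{-q\tau}u(X_\tau+z)\big]-u(z)+u(0)\1_U(z),\qquad R_U(q)=\frac{\E\Phi(Z_q)}{u(0)}.$$
The next two results hold for every L\'evy process.

\begin{lemma}\label{lem:Phi}
Let $W=U\cup U_z$ and $\sigma=\tau_{U_z}$. Then $0\le\Phi(z)\le u_W(q)$, and
$$\Phi(z)\le\begin{cases}u_W(q)-u_U(q),& z\notin U,\\ \E\big[e^{-q\sigma}u_W(q,X_\sigma);\ \sigma<\tau\big],& z\in U.\end{cases}$$
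\end{lemma}

\begin{proof}
Let $F$ be the event that either $\tau>\e_q$, or $\tau\le\e_q$ and $X_t\in U_z$ for all $t\in[\tau,\e_q]$. Then
$$\P(F)=u(0)+\E[e^{-q\tau}u(X_\tau+z)].$$
On $F$ the path stays in $W$ up to time $\e_q$. If $z\notin U$, then $\Phi(z)=\P(F)-u(0)$, which gives the claims.

Let $z\in U$. The event $\{\sigma>\e_q\}$ has probability $u(z)$ and is contained in $F$. So $\Phi(z)=\P(F,\ \sigma\le\e_q)$. On this event $\sigma<\tau$, because $X_\sigma\notin U_z$. The strong Markov property at $\sigma$ completes the proof.
\end{proof}

Put
$$S_U(q)=\int_0^\infty e^{-qt}\P(X_t\notin U)\frac{dt}{t},\qquad T_U(q)=\int_q^\infty R_U(s)\frac{ds}{s}.$$

\begin{proposition}\label{prop:id}
For every open $U\ni0$ and $q>0$ we have $0\le R_U(q)\le1$ and
\begin{equation}\label{eq:id}
q\frac{d}{dq}\log u_U(q)=\P(Z_q\notin U)+R_U(q).
\end{equation}
Consequently $u_U(q)=\exp\big(-S_U(q)-T_U(q)\big)$.
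\end{proposition}

\begin{proof}
By the strong Markov property at $\tau$ and the lack of memory of $\e_q$,
$$\E u(Z_q)=\E[u(X_{\e_q});\ \e_q<\tau]+\E[e^{-q\tau}u(X_\tau+Z_q)].$$
The first term on the right is the probability that $\tau$ exceeds the sum of two independent copies of $\e_q$. Since $u_U(q)=1-\E e^{-q\tau}$, it equals
$$1-\E[(1+q\tau)e^{-q\tau}]=u_U(q)-qu_U'(q).$$
In particular $qu_U'(q)\le u_U(q)$. Substituting in the definition of $\Phi$ we get
$$\E\Phi(Z_q)=qu_U'(q)-u_U(q)\P(Z_q\notin U).$$
This proves \eqref{eq:id} and $R_U\le1$, while $R_U\ge0$ by Lemma \ref{lem:Phi}. Finally, $u_U(q)\to1$ as $q\to\infty$, and $\int_q^\infty\P(Z_s\notin U)s^{-1}ds=S_U(q)$ by Fubini's theorem.
\end{proof}

From now on $X$ is admissible. The first estimate below uses a standard test function argument, see for instance \cite[Section 2]{BGR15}.

\begin{lemma}\label{lem:comp}
Let $U_1,U_2$ be open sets containing $0$ which agree in $B_\rho$. Then
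\begin{equation}\label{eq:loc}
|T_{U_1}(q)-T_{U_2}(q)|\le Ch(\rho)/q.
\end{equation}
In particular $T_U(q)\le Ch(\rho)/q$ if $B_\rho\subset U$. If moreover $U_1\subset U_2$, then for $q\le p$,
\begin{equation}\label{eq:comp}
\log\frac{u_{U_2}(q)}{u_{U_1}(q)}\le\frac{Ch(\rho)}{p}+\int_q^p\big[\P(Z_s\in U_2\setminus U_1)+R_{U_1}(s)\big]\frac{ds}{s}.
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $U_1\subset U_2$. Fix a smooth $f_1$ with $0\le f_1\le1$, $f_1(0)=0$ and $f_1=1$ outside $B_1$, and put $f(y)=f_1(y/\rho)$. By (A1) the generator $\mathcal A$ of $X$ satisfies $|\mathcal Af|\le Ch(\rho)$. As $f=1$ on $U_2\setminus U_1$, formula \eqref{eq:diff} and Dynkin's formula give
$$u_{U_2}(p)-u_{U_1}(p)\le\E\big[e^{-p\tau_{U_1}}f(X_{\tau_{U_1}})\big]\le Ch(\rho)\,\E\int_0^{\tau_{U_1}}e^{-pt}dt=\frac{Ch(\rho)}{p}u_{U_1}(p).$$
Integrating \eqref{eq:id} over $[q,p]$ for both sets and using $R_{U_2}\ge0$ we obtain \eqref{eq:comp}.

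For general $U_1,U_2$ we compare each set with $U_1\cap U_2$ and find that $|\log u_{U_1}(q)-\log u_{U_2}(q)|\le Ch(\rho)/q$. The same bound holds for $|S_{U_1}(q)-S_{U_2}(q)|$ by \eqref{eq:Pruitt}. This gives \eqref{eq:loc}. The particular case follows on taking $U_2=\R^d$.
\end{proof}

\begin{lemma}\label{lem:Harnack}
Let $U=\{g>-\delta\}\in\U(L,\delta)$ with $L\le1/(2M)$. If $g(y)+\delta\ge s>0$, then
$$u_U(q,y+2sn)\le Cu_U(q,y).$$
\end{lemma}

\begin{proof}
Let $u=u_U(q,\cdot)$ and $\Gamma=\{v:v_d\ge L|v'|\}$. Since $U+\Gamma\subset U$, we have $u(\cdot+v)\ge u$ for $v\in\Gamma$. Let $\sigma=\tau_{B_{s/2}}$. As $B(y,s/2)\subset U$ and $u\le1$,
$$u(y)=\E\big[1-e^{-q\sigma}+e^{-q\sigma}u(y+X_\sigma)\big]\ge\E u(y+X_\sigma).$$
On the event in (A2) we have $X_\sigma-\frac{s}{4M}n\in\Gamma$. Hence $u(y)\ge M^{-1}u(y+\frac s{4M}n)$. We repeat this $\lceil8M\rceil$ times.
\end{proof}

\begin{lemma}\label{lem:anti}
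Let $g$ be a $\frac12$-height and $q,\rho,\eta,\delta,L>0$. Then
\begin{gather}
\P\big(|Z_q|\ge\rho,\ |g(Z_q)|\le\eta|Z_q|\big)\le C_1\eta\min\{1,(h(\rho)/q)^\gamma\},\label{eq:a1}\\
\P\big(|g(Z_q)|\le\delta\big)\le C(q/h(\delta))^\gamma,\label{eq:a2}\\
\E\Big[\Big(1+\frac1q\,h\Big(\frac{|g(Z_q)|}{2L}\Big)\Big)^\gamma;\ |g(Z_q)|\le2L|Z_q|\Big]\le CL.\label{eq:a3}
\end{gather}
\end{lemma}

\begin{proof}
Write $Z=Z_q$ and $\Theta=h(|Z|)/q$. Since $\E(q\e_q)^{\pm\gamma}<\infty$, condition (A3) gives
\begin{equation}\label{eq:Theta}
\E\big[\Theta^\gamma+\Theta^{-\gamma};\ |g(Z)|\le\eta|Z|\big]\le C_1\eta.
\end{equation}
On $\{|Z|\ge\rho\}$ we have $\Theta\le h(\rho)/q$, and \eqref{eq:a1} follows.

For \eqref{eq:a2}, on $\{|Z|\le\delta\}$ we have $\Theta\ge h(\delta)/q$ and $|g(Z)|\le2|Z|$. On $\{2^k\delta<|Z|\le2^{k+1}\delta\}$, $k\ge0$, we have $\Theta\ge4^{-k-1}h(\delta)/q$, and $|g(Z)|\le\delta$ implies $|g(Z)|\le2^{-k}|Z|$. We apply \eqref{eq:Theta} to each of these events and use $\sum_k4^{k\gamma}2^{-k}<\infty$.

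For \eqref{eq:a3}, note that $g(Z)\ne0$ a.s.\ by \eqref{eq:Theta}. On $\{2^{-k}L|Z|<|g(Z)|\le2^{1-k}L|Z|\}$, $k\ge0$, the integrand is at most $4^{(k+1)\gamma}(1+\Theta)^\gamma$. The same series ends the proof.
\end{proof}

\section{Main results}

We first estimate the remainder for sets above a Lipschitz graph, and then pass to $C^1$ sets. For an $L$-height $g$ we have
\begin{equation}\label{eq:Delta}
g(y+z)=g(y)+g(z)+\Delta(y,z),\qquad|\Delta(y,z)|\le2L\min\{|y'|,|z'|\},
\end{equation}
where $\Delta(y,z)=\phi(y')+\phi(z')-\phi(y'+z')$.

Let $U=\{g>-\delta\}\in\U(L,\delta)$ with $0<L\le1/(10M)$. For $z\in\R^d$ put
$$\rho=\rho(z)=\frac{|g(z)|\vee\delta}{2L},\qquad g^+(y)=g(y)+4L(|y'|-\rho/2)_+,\qquad U^+=\{g^+>-\delta\}.$$
Let $U^-=U\cap U_z$ if $g(z)\ge\delta$, and $U^-=U$ otherwise. Then $U^-\subset U\subset U^+$ and $U^+\in\U(5L,\delta)$. The set $U^-$ belongs to the original family $\U(L,\delta)$, because $\min\{g,g(\cdot+z)\}$ is an $L$-height when $g(z)\ge0$.

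\begin{lemma}\label{lem:geom}
We have
\begin{equation}\label{eq:layer}
U^+\setminus U^-\subset\{y:\ |y|\ge\rho/2,\ |g(y)|\le8L|y|\}.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] if $|z|\le\rho$, then $\Phi(z)\le Cu_U(q)\1_{|g(z)|<\delta}$;
\item[(ii)] $\Phi(z)\le Cu_{U^+}(q)$ for all $z$;
\item[(iii)] if $|g(z)|\ge\delta$, then $\Phi(z)\le C\big(u_{U^+}(q)-u_{U^-}(q)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a=2L\rho=|g(z)|\vee\delta$ and $W=U\cup U_z$. By \eqref{eq:Delta}, on $W$ we have
\begin{equation}\label{eq:onW}
g(y)+\delta>-a-2L\min\{|y'|,|z'|\}.
\end{equation}
Since $g^+(y)\ge g(y)+2L|y'|-a/2$, it follows that $W+2an\subset U^+$.

Suppose that $g(z)\le-\delta$, so $z\notin U$. If $y\in U_z\setminus U$, then \eqref{eq:Delta} gives $\min\{|y'|,|z'|\}>\rho$ and $g(y)+\delta>-2L|y'|$. Hence $W\subset U^+$, and $W=U$ if $|z|\le\rho$. Lemma \ref{lem:Phi} gives (i)--(iii).

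Suppose that $g(z)\ge\delta$. If $y\in U\setminus U_z$, then \eqref{eq:Delta} gives
\begin{equation}\label{eq:UminusUz}
\min\{|y'|,|z'|\}>\rho,\qquad0<g(y)+\delta\le2L|y'|.
\end{equation}
If $|z|\le\rho$, there is no such $y$, and $\Phi(z)=0$ by Lemma \ref{lem:Phi}. In general, such $y$ satisfies $g^+(y)+\delta\ge a$, so Lemma \ref{lem:Harnack} yields
$$u_W(q,y)\le u_{U^+}(q,y+2an)\le Cu_{U^+}(q,y).$$
On $\{\sigma<\tau\}$, where $\sigma=\tau_{U_z}$, we have $\sigma=\tau_{U^-}$ and $X_\sigma\in U\setminus U_z$. Now Lemma \ref{lem:Phi} and \eqref{eq:diff} give (iii), and hence (ii).

Suppose that $|g(z)|<\delta$, so $a=\delta$. By Lemmas \ref{lem:Phi} and \ref{lem:Harnack},
$$\Phi(z)\le u_W(q)\le u_{U^+}(q,2\delta n)\le Cu_{U^+}(q).$$
If $|z|\le\rho$, then $W+2\delta n\subset U$ by \eqref{eq:onW}, and the same argument applies with $U$ in place of $U^+$.

Finally, by the definition of $U^+$ and \eqref{eq:UminusUz}, each $y\in U^+\setminus U^-$ satisfies $|y'|\ge\rho/2$ and $|g(y)+\delta|\le4L|y'|$. As $\delta\le2L\rho$, this implies \eqref{eq:layer}.
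\end{proof}

\begin{theorem}\label{thm:lip}
Let $X$ be admissible. There is $L_0=L_0(d,M,\gamma)>0$ such that for $0<L\le L_0$, $\delta>0$, $U\in\U(L,\delta)$ and $0<q\le p$,
\begin{gather}
R_U(q)\le CL^2+C(q/h(\delta))^{\gamma/2},\label{eq:R}\\
\int_q^pR_U(s)\frac{ds}{s}\le CL^2\log\frac pq+C\min\{1,(p/h(\delta))^{\gamma/2}\}.\label{eq:intR}
\end{gather}
\end{theorem}

\begin{proof}
Assume that $L\le1/(10M)$ and $8C_1L\le\gamma/4$. Since $B_{\delta/2}\subset U$, Lemma \ref{lem:comp} gives $T_U(h(\delta))\le C_2$. So \eqref{eq:intR} follows from \eqref{eq:R}. As $R_U\le1$, we only need \eqref{eq:R} for $q\le h(\delta)$.

Put $\Xi=\Xi(z)=1+h(\rho(z))/q$. By \eqref{eq:a3},
\begin{equation}\label{eq:Xi}
\E\big[\Xi(Z_q)^\gamma;\ |Z_q|>\rho(Z_q)\big]\le CL.
\end{equation}
Let $U'$ be either $U$ or $U^-$. By \eqref{eq:comp}, \eqref{eq:layer} and \eqref{eq:a1}, for $p\ge q$,
\begin{equation}\label{eq:key}
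\log\frac{u_{U^+}(q)}{u_{U'}(q)}\le\frac{Ch(\rho)}{p}+\int_q^p\Big[8C_1L\min\Big\{1,\Big(\frac{4h(\rho)}{s}\Big)^\gamma\Big\}+R_{U'}(s)\Big]\frac{ds}{s}.
\end{equation}

\emph{Step 1: a bound linear in $L$.} Define
$$N_U(q)=\sup_{p\ge q}\Big(\int_q^pR_U(s)\frac{ds}{s}-\frac\gamma4\log\frac pq\Big).$$
This function is continuous, and $N_U\le C_2$ on $[h(\delta),\infty)$. Taking $p=q\Xi$ in \eqref{eq:key} we get
\begin{equation}\label{eq:ratio}
u_{U^+}(q)\le Ce^{N_{U'}(q)}\,\Xi^{\gamma/2}\,u_{U'}(q).
\end{equation}
We use this with $U'=U$. Lemma \ref{lem:geom}(i),(ii), together with \eqref{eq:a2} and \eqref{eq:Xi}, gives
\begin{equation}\label{eq:first}
R_U(q)\le C_3(q/h(\delta))^\gamma+C_3Le^{N_U(q)}.
\end{equation}
Let $N_0=C_2+C_3/\gamma+1$, and choose $L_0$ so small that also $C_3L_0e^{N_0}\le\gamma/4$. If $q\le h(\delta)$ and $N_U\le N_0$ on $[q,\infty)$, then integrating \eqref{eq:first} shows that $N_U(q)\le N_0-1$. By continuity, $N_U\le N_0$ on $(0,\infty)$.

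Consequently the statement
\begin{equation}\label{eq:hyp}
R_U(s)\le\beta+A(s/h(\delta))^{\gamma/2}\quad\text{for all }U\in\U(L,\delta),\ s>0,
\end{equation}
holds with $\beta=CL$ and $A=C$.

\emph{Step 2: improvement.} Assume \eqref{eq:hyp}, and let $q\le h(\delta)$.

If $|g(z)|<\delta$, then $\rho\ge\delta$. So Lemma \ref{lem:geom}(ii) and \eqref{eq:ratio} give $\Phi(z)\le C(h(\delta)/q)^{\gamma/2}u_U(q)$. By \eqref{eq:a2} these $z$ contribute at most $C(q/h(\delta))^{\gamma/2}$ to $R_U(q)$.

If $|g(z)|\ge\delta$ and $|z|\le\rho$, then $\Phi(z)=0$.

It remains to consider $|g(z)|\ge\delta$ and $|z|>\rho$. Put $\ell=\log\big(u_{U^+}(q)/u_{U^-}(q)\big)$. As $U^-\in\U(L,\delta)$, Step 1 and \eqref{eq:ratio} give $e^\ell\le C\Xi^{\gamma/2}$. We now apply \eqref{eq:key} with $U'=U^-$ and $p=q\Xi/L$, and use \eqref{eq:hyp} for $U^-$. This yields
\begin{align*}
\ell&\le CL(1+\log\Xi)+\beta\log\frac{\Xi}{L}+CA\Big(\frac{q\,\Xi}{Lh(\delta)}\Big)^{\gamma/2}\\
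&\le C\Xi^{\gamma/2}\Big[L+\beta\log\frac eL+AL^{-\gamma/2}\Big(\frac{q}{h(\delta)}\Big)^{\gamma/2}\Big].
\end{align*}
By Lemma \ref{lem:geom}(iii), $\Phi(z)/u_U(q)\le C(e^\ell-1)\le C\ell e^\ell$. Averaging over $z$ by means of \eqref{eq:Xi} produces one more factor $L$. Thus \eqref{eq:hyp} holds again, with $\beta$ and $A$ replaced by
$$CL\big(L+\beta\log(e/L)\big)\qquad\text{and}\qquad C(1+A).$$
Starting from $\beta=CL$, one application gives $\beta=CL^2\log(e/L)$. A second one gives $\beta=CL^2\big(1+L\log^2(e/L)\big)\le CL^2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be admissible and let $D$ be a bounded $C^1$ open set. There is $C=C(X,D)$ such that \eqref{eq:main} holds and, for $x\in D$ and $q\ge1$,
\begin{equation}\label{eq:surv}
C^{-1}e^{-C\Omega(x)}\le\P^x(\tau_D>\e_q)\,\exp\Big(\int_0^\infty e^{-qt}\,\P^x(X_t\notin D)\frac{dt}{t}\Big)\le1.
\end{equation}
In particular \eqref{eq:formula} holds if $D$ is square Dini.
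\end{theorem}

\begin{proof}
Write $\delta=\delta(x)$, $u=u_{D-x}$ and $T=T_{D-x}$. We have $u(1)=\E^x(\tau_D\wedge\e_1)$, so by the Markov property
$$u(1)\le\E^x\tau_D\le u(1)\big(1+\sup_y\E^y\tau_D\big).$$
The supremum is finite by \eqref{eq:Pruitt}. Also $|S_{D-x}(1)-\Sigma(x)|\le2$. Hence, by Proposition \ref{prop:id},
\begin{equation}\label{eq:exact}
\E^x\tau_D\approx e^{-\Sigma(x)-T(1)}.
\end{equation}
As $T$ is non-negative and non-increasing, both claims follow once we prove $T(1)\le C+C\Omega(x)$. By Lemma \ref{lem:comp} we may assume that $\delta$ is small.

Take coordinates with origin $\bar x$ and $n=n(\bar x)$, so that $x=\delta n$. There is $\bar r>0$, independent of $x$, such that $D$ agrees in $B_{\bar r}$ with $\{y_d>\phi(y')\}$, where $\phi\in C^1$, $\phi(0)=0$, $\nabla\phi(0)=0$, and the function $L(r)=\max_{|y'|\le r}|\nabla\phi(y')|$ satisfies
$$\omega_x(r)\le L(r)\le2\omega_x(2r)\le L_0,\qquad r\le\bar r.$$
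Put $r_k=\exp(-2^k)$, $q_k=r_k^{-3}$ and $L_k=L(r_k)$. Fix $k_0\ge1$ with $r_{k_0}\le\bar r$.

For $k\ge k_0$, extend $\phi$ from $\{|y'|\le r_k\}$ to $\R^{d-1}$ with Lipschitz constant $L_k$. Let $U_k\in\U(L_k,\delta)$ be the set above the graph of the extension, translated by $-x$. If $\delta\le r_k/2$, then $U_k$ and $D-x$ agree in $B_{r_k/2}$. Since $h(r_k/2)\le Cr_k^{-2}$, estimate \eqref{eq:loc} gives
\begin{equation}\label{eq:block}
\Big|T(q_k)-T(q_{k+1})-\int_{q_k}^{q_{k+1}}R_{U_k}(s)\frac{ds}{s}\Big|\le Cr_k.
\end{equation}

Let $K$ be the first $k\ge k_0$ with $q_k\ge h(\delta)$. Then $T(q_K)\le C$ by Lemma \ref{lem:comp}, and $T(1)-T(q_{k_0})\le\log q_{k_0}$ because the remainder is at most $1$. For $k_0\le k<K$ we have $r_k^{-3}<h(\delta)\le h(1)\delta^{-2}$, so $\delta\le r_k/2$ for small $\delta$. We sum \eqref{eq:block} over these $k$ and apply \eqref{eq:intR}, letting $L\downarrow0$ there if $L_k=0$. This gives
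$$T(1)\le C+C\sum_{k=k_0}^{K-1}\Big(2^kL_k^2+\min\{1,(q_{k+1}/h(\delta))^{\gamma/2}\}\Big).$$
The second terms have a bounded sum, since $q_k$ grows at least geometrically and $q_k<h(\delta)$ for $k<K$. For the first terms we use
$$2^kL_k^2\le8\int_{2r_k}^{2r_{k-1}}\omega_x(r)^2\frac{dr}{r}.$$
Their sum is therefore at most $8\Omega(x)$.
\end{proof}

We now show that the quadratic error really occurs. Theorem \ref{thm:lip} is also the main tool for this.

\begin{lemma}\label{lem:lower}
Let $X$ be admissible and symmetric, and assume \eqref{eq:W} with some $\alpha>0$. There is $\lambda>0$, and for each $\kappa\in(0,1)$ there is $c_\kappa>0$, with the following property. Let $U\in\U(L,\delta)$ be given by $\phi$, let $q>0$ and $r=\lambda h^{-1}(q)$. Suppose that
$$L\le c_\kappa,\qquad\delta\le c_\kappa Lr,\qquad(q/h(\delta))^{\gamma/2}\le c_\kappa L,$$
and that $\phi(v)+\phi(-v)\ge\kappa Lr$ for some $|v|\le r$. Then $R_U(q)\ge c_\kappa L^2$.
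\end{lemma}

\begin{proof}
Let $t\in[1/q,2/q]$. By \eqref{eq:Wh}, the density of $X_t$ at $y$ is
$$(2\pi)^{-d}\int\cos(y\cdot\xi)e^{-t\psi(\xi)}d\xi\ge c\,h^{-1}(q)^{-d}-C|y|^2h^{-1}(q)^{-d-2}.$$
So for a suitable $\lambda$ and all $p\in[q,2q]$, the density of $Z_p$ is at least $cr^{-d}$ on $B_{3r}$.

In the rest of the proof $c$ and $C$ may depend on $\kappa$, and $c_\kappa$ is chosen small at the end. Let $s=\kappa Lr/8$, so that we may assume $\delta<s$. Put
$$A_\pm=\{y:\ |y'\mp v|\le\kappa r/8,\ -s\le g(y)+\delta\le0\}.$$
These sets lie in $B_{3r}\setminus U$, and $\P(Z_p\in A_\pm)\ge cL$ for $p\in[q,2q]$.

Fix $z\in A_-$ and let $U'=U\cup\{y:g(y+z)+\delta>s\}$. Then $U'\in\U(L,\delta)$. For $y\in A_+$ we have $\Delta(y,z)\ge\kappa Lr/2=4s$, so $g(y+z)+\delta\ge-2s-\delta+4s>s$. Thus $A_+\subset U'\setminus U$. We integrate \eqref{eq:id} over $[q,2q]$ for $U$ and $U'$, and use $u_{U'}(2q)\ge u_U(2q)$, $R_U\ge0$ and \eqref{eq:R}. For small $c_\kappa$ this gives
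\begin{equation}\label{eq:gain}
\log\frac{u_{U'}(q)}{u_U(q)}\ge\int_q^{2q}\big[\P(Z_p\in A_+)-R_{U'}(p)\big]\frac{dp}{p}\ge cL.
\end{equation}

By \eqref{eq:Delta}, $g(y)\le g(y+z)+4Lr$ for all $y$. Hence $U'+z+4Lr\,n\subset U$. For $y\in U'\setminus U$ we have $g(y+z)+\delta>s$, so $\lceil16/\kappa\rceil$ applications of Lemma \ref{lem:Harnack} yield
$$u_{U'}(q,y)\le u_U(q,y+z+4Lr\,n)\le Cu_U(q,y+z).$$
Since $z\notin U$, it follows from \eqref{eq:diff} and \eqref{eq:gain} that
$$\Phi(z)=\E\big[e^{-q\tau_U}u_U(q,X_{\tau_U}+z)\big]\ge c\big(u_{U'}(q)-u_U(q)\big)\ge cLu_U(q).$$
As $\Phi\ge0$ everywhere, $R_U(q)\ge cL\,\P(Z_q\in A_-)\ge cL^2$.
\end{proof}

\begin{theorem}\label{thm:convex}
Let $X$ be as in Lemma \ref{lem:lower} and let $D$ be a bounded convex $C^1$ open set. Then
$$C^{-1}e^{-\Sigma(x)-C\Omega(x)}\le\E^x\tau_D\le Ce^{-\Sigma(x)-c\,\Omega(x)},\qquad x\in D.$$
In particular \eqref{eq:formula} holds if and only if $\sup_{x\in D}\Omega(x)<\infty$.
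\end{theorem}

\begin{proof}
We keep the notation of the proof of Theorem \ref{thm:main}. By \eqref{eq:exact} we have to show that $T(1)\ge c\,\Omega(x)-C$.

Fix an integer $m\ge1$ with $\alpha2^m>6$, and let $\kappa=2^{-m-1}$. Let $k_1\ge k_0$ be a large constant, and let $K$ now denote the largest integer with $r_{K+m+1}\ge\delta$. We may assume that $\delta$ is small, so that $K\ge k_1$. Put $P=\sum_{k=k_1}^K2^kL_k^2$. Since $L_k$ is non-increasing,
$$\Omega(x)\le C+\sum_{k=k_1}^{K+m+1}2^kL_k^2\le C(1+P).$$

Call $k\in[k_1,K]$ \emph{good} if $L_{k+m}\ge2^{-m}L_k$ and $L_k\ge2^{-k}$. We have $\sum_{k=k_1}^K2^kL_{k+m}^2\ge2^{-m}P-C$. The indices that are not good contribute at most $4^{-m}P+2$ to this sum. Therefore
\begin{equation}\label{eq:good}
\sum_{k\text{ good}}2^kL_k^2\ge4^{-m}P-C.
\end{equation}

Let $k$ be good, $q\in[q_k,q_{k+1}]$ and $r=\lambda h^{-1}(q)$. By \eqref{eq:Wh} we have $cq^{-1/\alpha}\le r\le Cq^{-1/2}$. So, if $k_1$ is large,
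$$2r_{k+m}\le r\le r_k,\qquad\delta\le r_{k+m}^2,\qquad q/h(\delta)\le Cr_k^6.$$
As $L_k\ge2^{-k}$, and $L_k\to0$ uniformly in $x$, the three smallness assumptions of Lemma \ref{lem:lower} hold for $U_k$ and $L=L_k$ once $k_1$ is large.

Choose $w$ with $|w|\le r_{k+m}$ and $|\nabla\phi(w)|=L_{k+m}$, and let $v=w+\frac r2\nabla\phi(w)/L_{k+m}$. Then $|v|\le r$. The function $\phi$ is convex and non-negative, so
$$\phi(v)+\phi(-v)\ge\tfrac r2L_{k+m}\ge\kappa L_kr.$$
Lemma \ref{lem:lower} now gives $R_{U_k}(q)\ge cL_k^2$. By \eqref{eq:block}, $T(q_k)-T(q_{k+1})\ge c2^kL_k^2-Cr_k$ for each good $k$. Since $T$ is non-negative and non-increasing, \eqref{eq:good} completes the proof.
\end{proof}

\section{Explicit estimates}

We first check the hypotheses for the classes listed in the introduction.

\begin{proposition}\label{prop:classes}
The processes in classes {\rm(a)}, {\rm(b)} and {\rm(c)} are admissible.
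\end{proposition}

\begin{proof}
In each case $h$ is unbounded.

\emph{Class} (a). Here $b_r=0$, and (A2) holds because $X_\sigma$ is isotropic.

Let $g$ be a $\frac12$-height and $\eta\le1/10$. On a meridian $y=r(w\cos\vartheta,\sin\vartheta)$, $|w|=1$, $|\vartheta|\le\pi/2$, the inequality $|g(y)|\le\eta r$ forces $|\sin\vartheta|\le3/5$. In this range $g/r$ increases in $\vartheta$ at rate at least $1/2$. So $\{|g|\le\eta|y|\}$ occupies a fraction at most $C\eta$ of every sphere centred at $0$, and this bound is trivial for $\eta>1/10$. Thus (A3) reduces to $\E\big(th(|X_t|)\big)^{\pm1/4}\le C$.

This follows from two tail bounds: $\P(|X_t|\ge r)\le Cth(r)$ and $\P(|X_t|\le r)\le C(th(r))^{-1/2}$. The first is \eqref{eq:Pruitt}. The second is the Kolmogorov--Rogozin--Esseen inequality \cite{Es} for one coordinate of $X_t$, whose concentration function $h$ is comparable with that of $X$ by isotropy.

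\emph{Classes} (b) \emph{and} (c). In both, \eqref{eq:W} holds and the assumptions are invariant under rescaling of space and time. In class (b), \eqref{eq:Wh} gives
\begin{equation}\label{eq:mom}
\int_{|y|\ge r}|y|^\beta\nu(dy)\le C_\beta r^\beta h(r),\qquad1\le\beta<\alpha.
\end{equation}
As $b_r=-\int_{|y|\ge r}y\,\nu(dy)$, we get (A1). In class (c), (A1) is assumed.

To prove (A3) we may take $t=1$ and $h(1)=1$. Then $h(|y|)^{\pm\gamma}\le w(|y|)$, where $w(s)=s^{2\gamma}+s^{-2\gamma}$. Write $X_1=Y+J$, where $J$ is the sum of the jumps of size at least $1$. The characteristic exponent of $Y$ has real part at least $c|\xi|^\alpha-2$ for $|\xi|\ge1$. By (A1), each of its derivatives is bounded by a multiple of $1+|\xi|$. By Fourier inversion the density of $Y$ is at most $C(1+|y|)^{-d-2}$.

In class (c), the $k$-fold convolution of $\nu\1_{|y|\ge1}$ has density at most $C^k(1+|y|)^{-d-\alpha}$. So the density of $X_1$ is at most $C(1+|y|)^{-d-\alpha}$. Now (A3) with $2\gamma<\alpha$ follows in polar coordinates from the estimate on spheres above.

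In class (b), choose $\gamma\le1/4$ with $1+2\gamma<\alpha$. If $\eta\le1/4$, then $|y'|\le|y|\le2|y'|$ on $\{|g|\le\eta|y|\}$, and the vertical sections of this set have length at most $4\eta|y'|$. Therefore
$$\E\big[w(|X_1|)\1_{|g(X_1)|\le\eta|X_1|}\,\big|\,J\big]\le C\eta\int_{\R^{d-1}}\frac{|y'|\,w(|y'|)\,dy'}{(1+|y'-J'|)^{d+2}}\le C\eta(1+|J|)^{1+2\gamma}.$$
For $\eta>1/4$ the final bound is immediate from the density estimate. By \eqref{eq:mom}, $\E|J|^{1+2\gamma}\le C$, and (A3) follows.

To prove (A2) we may take $r=1$ and $h(1)=1$, so that $\E\sigma\approx1$. In class (c), jumps from any point of $B_1$ into $\{y:|y|\ge1,\ y\cdot n\ge|y|/2\}$ occur at a rate bounded below, and the compensation formula gives (A2).

In class (b), fix $\beta\in(1,\alpha)$. The compensation formula and \eqref{eq:mom} give $\E|X_\sigma|^\beta\le C$, and $\E X_\sigma=0$ by optional stopping. By Dynkin's formula,
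$$\E|X_\sigma\cdot n|\ge\big|1-\E e^{iX_\sigma\cdot n}\big|=|\psi(n)|\,\Big|\E\int_0^\sigma e^{iX_t\cdot n}dt\Big|\ge|\psi(n)|\cos(1)\,\E\sigma\ge c.$$
By H\"older's inequality it follows that
$$c/2\le\E(X_\sigma\cdot n)_+\le C/M+C\,\P\big(X_\sigma\cdot n\ge|X_\sigma|/M\big)^{1-1/\beta}.$$
This proves (A2) for large $M$.
\end{proof}

Next we compare with the half-space rate. For a unit vector $n$ put
$$V_n(\delta)=\P\big(\inf_{t\le\e_1}X_t\cdot n>-\delta\big).$$
Up to normalization, this is the renewal function of the descending ladder height process of $X\cdot n$ killed at rate one.

\begin{corollary}\label{cor:half}
Let $X$ be admissible and let $D$ be square Dini. Let $H_x=\{y:(y-\bar x)\cdot n(\bar x)>0\}$. Then, for $x\in D$,
$$\E^x\tau_D\approx V_{n(\bar x)}(\delta(x))\,\exp\Big(\int_0^1\big[\P^x(X_t\in D)-\P^x(X_t\in H_x)\big]\frac{dt}{t}\Big).$$
\end{corollary}

\begin{proof}
Letting $L\downarrow0$ in \eqref{eq:intR} we get $T_{H_x-x}(1)\le C$. By Proposition \ref{prop:id}, $V_{n(\bar x)}(\delta(x))$ is comparable with $\exp(-S_{H_x-x}(1))$. It remains to use \eqref{eq:formula}.
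\end{proof}

So the Hopf-type bound $\E^x\tau_D\ge cV_{n(\bar x)}(\delta(x))$ holds exactly when the signed integral above is bounded below. The opposite bound holds exactly when it is bounded above.

For stable processes the estimates become purely geometric. Let $|S^k|$ be the area of the unit sphere in $\R^{k+1}$, and put
$$I(x,r)=\frac1{|S^{d-1}|}\int_{B(x,r)\setminus D}\frac{dy}{|x-y|^d}.$$

\begin{corollary}\label{cor:stable}
Let $X$ be isotropic $\alpha$-stable, $0<\alpha\le2$, and let $D$ be square Dini. For $x\in D$ and $z\in\partial D$ with $|x-z|\le2\delta(x)$,
\begin{equation}\label{eq:stable}
\E^x\tau_D\approx e^{-\alpha I(x,1)}\approx\delta(x)^{\alpha/2}\exp\Big(\frac{\alpha}{2|S^{d-1}|}\int_{\delta(x)<|y-z|<1}\frac{\1_D(y)-\1_{D^c}(y)}{|y-z|^d}\,dy\Big).
\end{equation}
Let $\alpha<2$, and let $p$ and $p_D$ be the free and the killed transition densities. There is $t_0>0$ such that
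$$p_D(t,x,y)\approx e^{-\alpha I(x,t^{1/\alpha})}\,p(t,x,y)\,e^{-\alpha I(y,t^{1/\alpha})},\qquad x,y\in D,\ 0<t\le t_0.$$
\end{corollary}

\begin{proof}
By isotropy and scaling, $\int_0^\infty p(s,0,y)s^{-1}ds=\alpha|S^{d-1}|^{-1}|y|^{-d}$. Moreover $\int_0^\infty\E\big|e^{-s}-\1_{|X_s|<1}\big|s^{-1}ds<\infty$. By scaling again,
$$S_{D-x}(1/t)=\alpha I(x,t^{1/\alpha})+O(1),$$
uniformly in $x$ and $t$. Together with Theorem \ref{thm:main} this gives the first comparison in \eqref{eq:stable}. The second follows because $\int_{|y-z|>4\delta(x)}\big||x-y|^{-d}-|z-y|^{-d}\big|dy\le C$ and $\1_{D^c}=\frac12-\frac12(\1_D-\1_{D^c})$.

By \cite[Theorem 1]{BGR10}, for $\alpha<2$, bounded Lipschitz $D$ and $t\le1$,
$$p_D(t,x,y)\approx\P^x(\tau_D>t)\,p(t,x,y)\,\P^y(\tau_D>t).$$
In view of \eqref{eq:surv} it suffices to show that $\P^x(\tau_D>t)\approx u(1/t)$ for small $t$, where $u=u_{D-x}$.

The upper bound is clear. For the lower one, the interior cone condition gives $\P(x+Z_s\in D)\ge c$ for $s\ge1$, with some $c\in(0,1)$. Since $T_{D-x}(1)\le C$, identity \eqref{eq:id} yields $u(\varepsilon/t)\ge C^{-1}\varepsilon^{1-c}u(1/t)$ for $t\le\varepsilon\le1$. On the other hand,
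$$u(\varepsilon/t)\le\P^x(\tau_D>t)+\frac\varepsilon t\,\E^x(\tau_D\wedge t)\le\P^x(\tau_D>t)+e\varepsilon\,u(1/t).$$
We fix a small $\varepsilon$ and take $t_0=\varepsilon$.
\end{proof}

For $C^{1,1}$ sets the heat kernel estimate reduces to that of Chen, Kim and Song \cite{CKS}. By \eqref{eq:stable}, in a square Dini set the mean exit time of the $\alpha$-stable process is comparable with the power $\alpha/2$ of the Brownian one.

\begin{example}
Let $X$ be isotropic $\alpha$-stable. Let $D$ be smooth away from the boundary point $0$, and near $0$ let $D=\{y_d>\phi(y')\}$ with
$$\phi(y')=\pm|y'|\log^{-\beta}(1/|y'|).$$
For $1/2<\beta<1$ the set $D$ is square Dini but not Dini. On the sphere of radius $r$, the boundary lies at latitude $\pm\log^{-\beta}(1/r)+O(\log^{-2\beta}(1/r))$. So \eqref{eq:stable} gives, for small $s$,
$$\E^{sn}\tau_D\approx s^{\alpha/2}\exp\Big(\mp\frac{\alpha|S^{d-2}|}{(1-\beta)|S^{d-1}|}\log^{1-\beta}\frac1s\Big).$$
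With the upper sign the Hopf lemma fails, and with the lower sign $C^{\alpha/2}$ regularity fails. With the upper sign, convex $D$ and $0<\beta\le1/2$, we have $\Omega(sn)\to\infty$ as $s\to0$, so \eqref{eq:formula} fails by Theorem \ref{thm:convex}.
\end{example}

\begin{example}
In the same setting let $\phi(y')=y_1\log^{-\beta}(1/|y'|)$, with $1/2<\beta\le1$. Near $0$ the map $y\mapsto-y$ exchanges $D$ and the complement of its closure. So the integral in \eqref{eq:stable} with $z=0$ is bounded, and $\E^{sn}\tau_D\approx s^{\alpha/2}$, although the normal is not Dini continuous at $0$.
\end{example}

\end{document}
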